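\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{The realization problem for cohomology rings is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

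\begin{abstract}
We prove that no algorithm decides whether a graded commutative ring, given by its multiplication table on a finite $\Z$-basis, is the integral cohomology ring of a space. It is also undecidable whether a finite dimensional graded $\Q$-algebra is the rational cohomology of a finite CW-complex, or of a closed manifold. For every compact torus $T$, the same holds for the question of which algebras over $H^*(BT;\Q)$ are equivariant cohomology algebras of finite $T$-CW-complexes. The proof assigns to each Diophantine equation a ring, with first Betti number two, which is realizable precisely when the equation has an integer solution.
\end{abstract}

\section{Introduction}

Which graded commutative rings are cohomology rings of spaces? The question is associated with Steenrod \cite{Steenrod}. Over the integers it has been studied one family of rings at a time, as in the Hopf invariant one theorem \cite{Adams} and the classification of polynomial cohomology rings \cite{AG}. Over the rationals, every connected algebra $A$ of finite type with $A^1=0$ is realizable \cite{Quillen}, and a finite complex suffices if $A$ is finite dimensional.

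Zoller \cite{Zoller} studied the equivariant form of the question. Let $T$ be a compact torus and $R=H^*(BT;\Q)$. He asked which $R$-algebras occur as $H_T^*(X;\Q)$ for a finite $T$-CW-complex $X$. For complexes all of whose fixed point sets have simply connected components, he gave a complete answer: apart from finiteness and low degree conditions, the restrictions are those coming from Borel localization \cite[Theorem 6.1]{Zoller}.

This leaves two problems. One is the integral problem, and the other is to remove simple connectivity from the rational results on finite complexes. We show that neither has an algorithmic solution (Theorem \ref{thm:main}).

\begin{thm*}
There is an algorithm which assigns to each polynomial $P\in\Z[z_1,\ldots,z_m]$ a graded commutative ring $H_P$, free of finite rank over $\Z$ and with $H_P^0=\Z$, $H_P^1=\Z^2$, such that the following are equivalent:
\begin{enumerate}[(i)]
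\item $P$ has a zero in $\Z^m$.
\item $H_P\cong H^*(X;\Z)$ for a finite CW-complex $X$ with $\pi_1(X)=\Z^2$.
\item $H_P\cong H^*(X;\Z)$ for some topological space $X$.
\item $H_P\otimes\Q\cong H^*(X;\Q)$ for some finite CW-complex $X$.
\end{enumerate}
\end{thm*}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, condition $(i)$ is undecidable. We obtain the following consequences (see Section \ref{sec:appl}).

\begin{cor*}
There is no algorithm for any of the following problems.
\begin{enumerate}[(a)]
\item Decide whether a graded commutative ring, free of finite rank over $\Z$, is the integral cohomology ring of a space.
\item Decide whether a finite dimensional graded commutative $\Q$-algebra is the rational cohomology of a finite CW-complex.
\item For a fixed compact torus $T$, decide whether a graded commutative $R$-algebra, free of finite rank over $R$, is the equivariant cohomology of a finite $T$-CW-complex.
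\item Decide whether a Poincar\'e duality algebra over $\Z$, or over $\Q$, is the cohomology of a closed smooth manifold.
\end{enumerate}
\end{cor*}

The algebras used for $(c)$ satisfy every condition of Zoller's criterion except for the vanishing in degree $1$. So no computable condition can take the place of that hypothesis. The word problem plays no role here, since our realizations have fundamental group $\Z^2$. We do need classes of degree $1$, and we make no claim about the integral problem for rings with $H^1=0$.

Let us describe the proof. If $H^1(X;\Z)=\Z^2$, then the cohomology of $X$ with coefficients in rank one local systems forms a family of $H^*(X)$-modules. It is parametrized by a neighbourhood of the trivial character, with coordinates $g_1,g_2$. We design the ring so that this family defines a map from that neighbourhood to a prescribed intersection of quadrics. This alone is no restriction, because the map could be constant. Two further parts of the ring exclude this. The first forces two coordinates of the map to be powers $g_1^\kappa$ and $g_2^\kappa$, for a number $\kappa$ which depends on $X$. The second forces the twisted cohomology to jump along the curve $(g_1,g_2)=(t,f(t))$, where
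\[
f(t)=t^\beta\quad\text{if }\kappa=0,\qquad f(t)=\bigl(1+\beta(t^\kappa-1)\bigr)^{1/\kappa}\quad\text{if }\kappa\neq0,
\]
and $\beta$ is a primitive sixth root of unity. For a finite complex the curve is algebraic, so $\kappa\neq 0$. With integer coefficients, and for an arbitrary space, the union of the curve and its conjugate has an integral equation. This forces $\kappa=\pm1$, and the derivative of our map then solves the Diophantine equation. In the rational case we recognize the integers by means of an elliptic curve over $\Q(t)$. Conversely, a solution of the equation gives explicit attaching maps for a realization.

Several ingredients have precedents. That multiplication by a degree $1$ class is the derivative of the twisted differential is a basic principle in the work of Green and Lazarsfeld \cite{GL}. Dimca, Papadima and Suciu \cite{DPS} showed that jump loci with irrational tangent cones obstruct formality, and our treatment of $\kappa=0$ rests on the same transcendence. The use of an elliptic curve to define the integers in a function field is due to Denef \cite{Denef}. We combine it with a rank bound of Shioda \cite{Shioda}. Hilbert's tenth problem was applied to other questions of homotopy theory by Anick \cite{Anick} and in \cite{CKMVW}. There the input includes a space. Here the input is only a ring, and the main difficulty is to force the equation on every space with that ring.

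The paper is organized as follows. In Section \ref{sec:ring} we associate a ring to a system of quadrics. Section \ref{sec:twisted} extracts a solution of the system from any realization of the ring, and Section \ref{sec:real} builds a realization from a solution. In Section \ref{sec:dio} we choose the quadrics and prove the main theorem. Section \ref{sec:appl} treats torus actions and manifolds. For local coefficients and Samelson products we refer to \cite{Whitehead}, and for equivariant cohomology to \cite{AP}.

\section{The ring of a system of quadrics}\label{sec:ring}

Cohomology always means singular cohomology. Let $G\cong\Z^2$ be written multiplicatively, with basis $g_1,g_2$, and put $g_3=g_1g_2$ and $u_i=g_i-1$. We use the rings
\[
\Z[G]\subset\Z[[u_1,u_2]]\subset\Q[[u_1,u_2]]\supset\Q[G]_\m ,
\]
where $\Q[G]_\m$ is the localization at the augmentation ideal. The constant term of a power series $x$ is denoted by $x(1)$.

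\subsection{Basic definitions}

\begin{defn}
A \emph{system} $\Sigma$ consists of a point $o=(o_0,\ldots,o_n)\in\Z^{n+1}$ with $n\geq 3$ and $o_0=o_1=o_2=o_3=1$, together with finitely many integral quadratic forms $Q=\sum q_{il}x_ix_l$ which vanish at $o$. We require $x_0x_3-x_1x_2$ to be one of the forms.

A \emph{solution of exponent $\kappa$}, over one of the four rings above, is a common zero $x=(x_0,\ldots,x_n)$ of the forms such that $x(1)=o$ and $x_j=g_j^\kappa x_0$ for $j=1,2,3$.
\end{defn}

\begin{ex}
Every system has the constant solution $x=o$, which has exponent $0$. We will see that this solution never comes from a realization.
\end{ex}

Fix a system $\Sigma$. We first define a ring of ``operators'' and then a module over it. Set
\[
I_0=\{0,\ldots,n\},\qquad I_j=\{0,j\}\ \text{ for } j=1,2,3,\qquad I_4=I_5=\{1,2\}.
\]
Put $d_i=10^i+1$. These values only serve to keep unrelated classes in different degrees. Let $V$ be the graded free abelian group with the following basis. All degrees are odd.
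\[
\begin{array}{l|l|l|l}
\text{basis of }V&\text{dual basis}&\text{indices}&\text{degree}\\ \hline
\chi_i&e_i&i=1,2&1\\
\pi_i&p_i&0\leq i\leq n&d_1\\
\mu_k&m_k&1\leq k\leq5&d_{1+\min(k,4)}\\
\rho^j_l&r^j_l&0\leq j\leq 5,\ l\in I_j&d_{6+\min(j,4)}\\
\sigma_h&s_h&h=0,1&d_5+d_{10}-1
\end{array}
\]
We write $\chi_3=\chi_1+\chi_2$. Rows and columns of $2\times2$ matrices are indexed by $\{4,5\}$. Put
\[
B=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad B_{1h}=-B^{h+1},\qquad B_{2h}=B^h\qquad(h=0,1).
\]
Note that $B^2=B-1$. Let $L\subset\bigwedge^2V$ be the subgroup with the following basis:
\begin{enumerate}[(L1)]
\item $\chi_1\wedge\chi_2$; the elements $\chi_j\wedge\mu_j$ for $j=1,2,3$; and $\chi_1\wedge v$, $\chi_2\wedge v$ for $v$ among the $\pi_i$, $\rho^j_l$, $\mu_4$, $\mu_5$.
\item All $\rho^j_l\wedge\mu_k$ for which $j$ and $k$ do not both lie in $\{4,5\}$.
\item The elements $\rho^j_i\wedge\mu_k-\sum_h(B_{ih})_{jk}\,\chi_i\wedge\sigma_h$ for $j,k\in\{4,5\}$ and $i=1,2$.
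\item For each $j$, a basis of the group of all $\sum_{0\leq i\leq n,\ l\in I_j}\lambda_{il}\,\rho^j_l\wedge\pi_i$ such that $\lambda_{il}=\lambda_{li}$ for $i,l\in I_j$ and, in case $j=0$, also $\sum q_{il}\lambda_{il}=0$ for every form of $\Sigma$.
\end{enumerate}
The group $L$ is a graded direct summand of $\bigwedge^2V$. Hence
\[
\mathcal{E}=\Z\oplus V^*\oplus L^*
\]
is a graded quotient ring of the exterior algebra on $V^*$. In $\mathcal E$ we have
\begin{gather}
e_2m_1=e_1m_2=(e_1-e_2)m_3=0,\label{eq:em}\\
r^j_lp_i=r^j_ip_l\quad(i,l\in I_j),\qquad \sum q_{il}\,r^0_lp_i=0\quad\text{for every form of }\Sigma,\label{eq:rp}\\
e_is_h=-\sum_{j,k\in\{4,5\}}(B_{ih})_{jk}\,r^j_im_k.\label{eq:es}
\end{gather}

\subsection{A complex of length two}

The following complex will be used twice. Over one ring it defines our module, and over another it provides attaching maps.

Let $\mathcal R$ be an associative ring. Suppose we are given elements of $\mathcal R$ called $\pi_i,\mu_k,\rho^j_l,\sigma_h$, and pairwise commuting elements called $u_1,u_2,x_0,\ldots,x_n,t_1,t_2,t_3$. Put $t_0=1$, $y^0_l=x_l$, and $y^j_l=t_l$ for $j\geq1$. Writing $[v,w]=vw-wv$, we assume:
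\begin{enumerate}[(R1)]
\item The $\pi_i$, $\rho^j_l$, $\mu_4$, $\mu_5$ commute with all $x$'s and $t$'s, and $[\mu_j,t_j]=0$ for $j=1,2,3$.
\item $[\rho^j_l,\mu_k]=0$ unless $j,k\in\{4,5\}$.
\item $[\rho^j_i,\mu_k]\,t_i=\sum_h(B_{ih})_{jk}[u_i,\sigma_h]$ for $j,k\in\{4,5\}$ and $i=1,2$.
\item $\sum_{i,l}x_iy^j_l[\rho^j_l,\pi_i]=0$ for every $j$.
\end{enumerate}
Define elements and $2\times 2$ matrices
\[
\xi_0=\sum_ix_i\pi_i,\quad\xi_k=\mu_k\ (1\leq k\leq5),\quad\eta_j=\sum_{l\in I_j}y^j_l\rho^j_l,\quad U=u_2-u_1B,\quad S=\sigma_0+\sigma_1B.
\]
Call a pair $(j,k)\in\{0,\ldots,5\}^2$ \emph{special} if $j=k\in\{1,2,3\}$. Consider the free left $\mathcal R$-modules with bases
\begin{align*}
F_0&:\quad b_0,\ldots,b_5,\\
F_1&:\quad c,\quad a_4,a_5,\quad a'_4,a'_5,\quad b'_1,b'_2,b'_3,\quad b^j_{l,k}\ \text{ for $(j,k)$ not special and } l\in I_j,\\
F_2&:\quad c_0,\ldots,c_5.
\end{align*}
Bold letters denote columns with entries indexed by $4,5$, so that $\mathbf b=(b_4,b_5)^{\mathrm t}$. Define $d\colon F_1\to F_0$ by
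\[
dc=\sum_k\xi_kb_k,\qquad d\mathbf a=U\mathbf b,\qquad d\mathbf a'=S\mathbf b,\qquad db'_j=\eta_jb_j,\qquad db^j_{l,k}=\rho^j_lb_k.
\]
Put $w_{jk}=\mu_jb'_j$ if $(j,k)$ is special and $w_{jk}=\sum_ly^j_l\xi_kb^j_{l,k}$ otherwise. With $z_j=\eta_jc-\sum_kw_{jk}$, define $d\colon F_2\to F_1$ by
\[
dc_j=z_j\quad(0\leq j\leq3),\qquad d\mathbf c=\mathbf z-U\mathbf a'+S\mathbf a.
\]

\begin{lem}\label{lem:complex}
We have $d^2=0$.
\end{lem}

\begin{proof}
For every pair, $dw_{jk}=\sum_ly^j_l\xi_k\rho^j_lb_k$. For special pairs this uses $[\mu_j,t_j]=0$. Hence
\[
dz_j=\sum_k\sum_ly^j_l[\rho^j_l,\xi_k]\,b_k.
\]
The term with $k=0$ vanishes by (R1) and (R4). By (R2) the remaining terms vanish unless $j,k\in\{4,5\}$. In that case (R1) and (R3) show that the coefficient of $b_k$ is
\[
\sum_{i,h}(B_{ih})_{jk}[u_i,\sigma_h]=(US-SU)_{jk}.
\]
Thus $dz_j=0$ for $j\leq3$, and $d\mathbf z=(US-SU)\mathbf b=d(U\mathbf a'-S\mathbf a)$.
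\end{proof}

\subsection{Definition of the ring}

Identify $v\wedge w$ with $v\otimes w-w\otimes v$, and let $\mathcal R$ be the tensor algebra on $V$ modulo the ideal generated by $L$. Take $u_i=\chi_i$, $t_l=1$, and $x=o$. Then (R1) is trivial, and (R2)--(R4) follow from (L2)--(L4). All matrix entries of $d$ now lie in $V$. We call the result the \emph{linear complex}.

We turn it into a module by transposition, as is usual in Koszul duality \cite{PP}. Let $N=N_0\oplus N_1\oplus N_2$, where $N_i$ is the free abelian group on the basis of $F_i$. For $v\in V^*$ and a basis element $y$ put
\begin{equation}\label{eq:transpose}
v\cdot y=\sum_z\langle v,d_{zy}\rangle\,z,
\end{equation}
where $d_{zy}\in V$ is the coefficient of $y$ in $dz$. By Lemma \ref{lem:complex} the tensors $\sum_zd_{wz}\otimes d_{zy}$ lie in $L$. So $v'\cdot(v\cdot y)$ depends linearly on the product $v'v\in L^*$, and $N$ is an $\mathcal E$-module. It has a unique grading with $|c|=d_{12}$. The basis elements of $N_i$ have degrees congruent to $i$ modulo $2$.

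\begin{defn}
The ring $H(\Sigma)$ is the graded commutative ring $\mathcal E\oplus N$ with $N\cdot N=0$. We write $\omega=d_{12}+d_{10}$ for its top degree.
\end{defn}

The multiplication table of $H(\Sigma)$ is clearly computable from $\Sigma$. We record what will be needed about it.

\begin{lem}\label{lem:table}
The ring $H=H(\Sigma)$ has $H^0=\Z$ and $H^1=\Z e_1\oplus\Z e_2$. Moreover:
\begin{enumerate}[(i)]
\item Each of $b_0,\ldots,b_3$, $b'_1,b'_2,b'_3$, $c$, $c_0,\ldots,c_3$ spans $H$ in its degree, and $H$ vanishes in the two adjacent degrees.
\item The pairs $\mathbf b$ and $\mathbf a$ are bases of $H$ in two consecutive degrees, and so are $\mathbf a'$ and $\mathbf c$. In both cases $H$ vanishes immediately below and above these two degrees.
\item We have $p_ib_0=o_ic$ and $r^j_lc=o_lc_j$. For $j=1,2,3$ we have $m_jb_j=c$ and $r^j_lb_j=b'_j$.
\item For $k\in\{4,5\}$, with sums over $j\in\{4,5\}$, we have $s_hb_k=\sum(B^h)_{jk}a'_j$ and
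\[
e_1b_k=-\sum B_{jk}a_j,\qquad e_2b_k=a_k,\qquad e_1a'_k=\sum B_{jk}c_j,\qquad e_2a'_k=-c_k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts $(iii)$ and $(iv)$ are read off from \eqref{eq:transpose}. After subtracting $d_{12}$, the degrees in $N$ are $-10^i-1$ for the $b_k$, $-10^5$ for $\mathbf a$, $0$ for $c$, $10^{i'}-10^i$ for the $b'_j$ and $b^j_{l,k}$, $10^{10}$ for $\mathbf a'$, and $10^{i'}+1$ for the $c_j$. Here $1\leq i\leq5<i'\leq10$. All degrees in $\mathcal E$ are much smaller than those in $N$. This gives $(i)$ and $(ii)$.
\end{proof}

\section{Twisted cohomology}\label{sec:twisted}

In this section we recover a solution of $\Sigma$ from a space. With a view to manifolds, we allow additional cohomology in high degrees. Let $\Lambda$ be $\Z$ or $\Q$. We say that a space $X$ is \emph{of type $\Sigma$ over $\Lambda$} if $H^*(X;\Lambda)$ is a finitely generated free $\Lambda$-module which contains $H(\Sigma)\otimes\Lambda$ as a graded subalgebra, with equality in degrees $\leq\omega+1$.

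\begin{thm}\label{thm:necessary}
\begin{enumerate}[(i)]
\item If some space is of type $\Sigma$ over $\Z$, then $\Sigma$ has a solution of exponent $\pm1$ over $\Z[[u_1,u_2]]$.
\item If some finite CW-complex is of type $\Sigma$ over $\Q$, then $\Sigma$ has a solution over $\Q[G]_\m$ whose exponent is a nonzero integer.
\end{enumerate}
\end{thm}

For the rest of the section, $X$ is a space as in $(i)$ or $(ii)$, and $H=H^*(X;\Lambda)$. We may assume that $e_1,e_2$ are integral classes. Indeed, $H(\Sigma)$ has a second grading in which $V^*$ has weight $1$ and $N_i$ has weight $i$. So $H(\Sigma)\otimes\Q$ has automorphisms which multiply $e_1,e_2$ by any given positive integer.

The classes $e_1,e_2$ define a homomorphism $\varphi\colon\pi_1(X)\to G$, and we identify $H^1$ with $\Hom(G,\Lambda)$. Put $O=\Lambda[[u_1,u_2]]$ and $\m=(u_1,u_2)$. Through $\varphi$, every $O$-module is a local system on $X$. For $e\in H^1$ let $\theta_e$ be the derivation of $O$ with $\theta_e(g)=e(g)g$ for $g\in G$. Thus $\theta_i:=\theta_{e_i}=g_i\,\partial/\partial u_i$. For an $O$-algebra $C$, we denote by $C_e$ the ring $C[\varepsilon]/(\varepsilon^2)$, regarded as an $O$-algebra through $x\mapsto x+\varepsilon\theta_e(x)$. As a local system it is $C\otimes_\Lambda\Lambda_e$. The connecting homomorphism of
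\begin{equation}\label{eq:dual}
0\longrightarrow C\longrightarrow C_e\longrightarrow C\longrightarrow0
\end{equation}
is the cup product with $e$, up to a sign which depends only on conventions.

\subsection{A minimal complex}

\begin{lem}\label{lem:minimal}
There is a differential $\partial$ on $H\otimes O$, given by a matrix with entries in $\m$, and there are isomorphisms $H^*(X;C)\cong H^*(H\otimes C,\partial)$, natural in the $\m$-adically complete $O$-module $C$. Under these isomorphisms:
\begin{enumerate}[(i)]
\item The cup product with $v\in H$ is induced by a matrix over $O$ which is independent of $C$ and reduces modulo $\m$ to multiplication by $v$.
\item If $C$ is an $O$-algebra, the cup product with $e\in H^1$ is induced by $\pm\theta_e(\partial)$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace $X$ by a weakly equivalent simplicial set with one vertex. Its homology over $\Lambda$ is finitely generated and free, since its cohomology is (see \cite[Proposition 3F.12]{Hatcher}). So we may fix a contraction of $C_*(X;\Lambda)$ onto its homology. It induces a contraction of $\Hom(C_*(X;\Lambda),C)$, with the untwisted differential, onto $H\otimes C$.

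The twisted differential differs from the untwisted one by the operator which sends a cochain $f$ to $\sigma\mapsto(\varphi(\sigma_{01})-1)f(\partial_0\sigma)$. Here $\sigma_{01}$ is the first edge of the simplex $\sigma$ and $\partial_0\sigma$ is its zeroth face. This operator raises the filtration by cochains with values in $\m^iC$, which is complete. The perturbation lemma \cite{Crainic} therefore gives a contraction of the twisted cochains onto $H\otimes C$ with a perturbed differential. We use it to transfer the cup product with a fixed cocycle representing $v$.

All of this is natural in $C$. As $H$ has finite rank, naturality for the maps $O\to C$ shows that the resulting operators on $H\otimes C$ are given by their matrices for $C=O$. The case $C=O/\m$ identifies their reductions. This proves the first assertion and $(i)$. On $H\otimes C_e$ the differential is $\partial+\varepsilon\theta_e(\partial)$. Computing the connecting homomorphism of \eqref{eq:dual} gives $(ii)$.
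\end{proof}

In particular, in each degree listed in Lemma \ref{lem:table}$(i)$, the cohomology with coefficients in a complete $O$-algebra is free of rank one. We denote its generator by the same letter as the class in $H$.

\subsection{The solution associated to a space}

\begin{prop}\label{prop:solution}
Define $x_i\in O$ by $p_ib_0=x_i\,p_0b_0$ in $H^*(X;O)$. Then $x$ is a solution of $\Sigma$ of some exponent $\kappa\in\Lambda$. If $\Lambda=\Q$, then $x_i\in\Q[G]_\m$ and $\kappa\in\Z$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:table} and \ref{lem:minimal}, the class $p_0b_0$ is a unit multiple of $c$. So $x$ is well defined, $x_0=1$, and $x(1)=o$. For $j\leq3$ write $r^j_lc=y^j_lc_j$ with $y^j_l\in O$. Then $y^j_0$ is a unit. Applying \eqref{eq:rp} to $b_0$ gives first $y^j_l=x_ly^j_0$, and then $Q(x)=0$ for every form of $\Sigma$.

Now fix $j\in\{1,2,3\}$, and let $e$ be the class $e_2$, $e_1$, or $e_1-e_2$, respectively. By \eqref{eq:em}, the class $m_j$ lifts to $\tilde m\in H^*(X;\Lambda_e)$. The cup product with $\tilde m$ is a map
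\[
H^*(X;O)\longrightarrow H^*(X;O_e).
\]
It is linear with respect to the \emph{ordinary} inclusion $O\subset O[\varepsilon]/(\varepsilon^2)$, and it anticommutes with the $r^j_l$. Write $\tilde mb_j=\lambda c$ and $\tilde mb'_j=\lambda'c_j$. Write also $r^j_lb_j=\tilde y_lb'_j$ with $\tilde y_l\in O$. By Lemma \ref{lem:table}$(iii)$, both $\lambda$ and $\tilde y_0$ are units. The identity $r^j_l\tilde mb_j=-\tilde mr^j_lb_j$ becomes
\[
\lambda\,\bigl(y^j_l+\varepsilon\theta_e(y^j_l)\bigr)=-\lambda'\tilde y_l,\qquad l\in\{0,j\}.
\]
Dividing one equation by the other yields $x_j+\varepsilon\theta_e(x_j)=\tilde y_j/\tilde y_0\in O$. Hence $\theta_e(x_j)=0$. As $x_3=x_1x_2$, we have shown that
\[
\theta_2(x_1)=0,\qquad\theta_1(x_2)=0,\qquad\theta_1(x_1)/x_1=\theta_2(x_2)/x_2.
\]
In the last equation the left side involves only $u_1$ and the right side only $u_2$. So both equal a constant $\kappa\in\Lambda$, and $x_j=g_j^\kappa$ for $j=1,2,3$.

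Finally let $\Lambda=\Q$. Since $X$ is then a finite complex, $H^*(X;O)$ arises from $H^*(X;\Q[G]_\m)$ by a faithfully flat base change. The $x_i$ do not depend on the choice of the generator $b_0$, so they can be computed over $\Q[G]_\m$. The series $g_1^\kappa$ is a rational function only if $\kappa\in\Z$.
\end{proof}

\subsection{The exponent}

It remains to determine $\kappa$. Let $D$ and $D'$ be the two $2\times2$ blocks of $\partial$ which map $\mathbf b$ to $\mathbf a$ and $\mathbf a'$ to $\mathbf c$. By Lemma \ref{lem:minimal}$(ii)$ for $C=\Lambda$ and Lemma \ref{lem:table}$(iv)$, both are congruent to $\pm(u_2-u_1B)$ modulo $\m^2$. Therefore
\[
\det D\equiv u_2^2-u_1u_2+u_1^2\pmod{\m^3}.
\]
Modulo $u_1$, this series is $u_2^2$ times a unit. By Weierstrass preparation over the $u_1$-adically complete ring $\Lambda[[u_1]]$, it is thus a unit times a monic quadratic polynomial in $u_2$ over $\Lambda[[u_1]]$, with the same leading form.

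Let $K$ be the splitting field of $z^2-z+1$ over $\Q$, with roots $\beta,\bar\beta$. Write $t=1+u$ in $K[[u]]$ and $\theta=t\,d/du$. Substituting $u_2=u_1z$ and applying Hensel's lemma, we obtain series
\[
f_\beta=1+\beta u+\ldots,\qquad f_{\bar\beta}=1+\bar\beta u+\ldots\qquad\text{in }K[[u]]
\]
such that $\det D$ vanishes at $(g_1,g_2)=(t,f_\beta)$ and at $(t,f_{\bar\beta})$. Since $f_\beta-1$ and $f_{\bar\beta}-1$ are the roots of the monic polynomial,
\begin{equation}\label{eq:integral}
f_\beta+f_{\bar\beta}\in\Lambda[[u]]\qquad\text{and}\qquad f_\beta f_{\bar\beta}\in\Lambda[[u]].
\end{equation}

\begin{prop}\label{prop:curve}
If $\kappa=0$, then $f_\beta=t^\beta$. If $\kappa\neq0$, then $f_\beta^\kappa=1+\beta(t^\kappa-1)$. The same holds with $\bar\beta$ in place of $\beta$.
\end{prop}

\begin{proof}
Put $f=f_\beta$, and make $C=K[[u]]$ an $O$-algebra by $g_1\mapsto t$, $g_2\mapsto f$. Over $C$, both $D$ and $D'$ are congruent to $\pm u(\beta-B)$ modulo $u^2$. In particular they are nonzero.

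As $\det D=0$ in $C$, the kernel of $D$ is spanned by a vector $b$ which is nonzero modulo $u$. It is a class in $H^*(X;C)$, and its reduction is a $\beta$-eigenvector of $B$. By Lemma \ref{lem:table}$(iv)$, the class $a'=s_0b\in\ker D'$ also reduces to a nonzero $\beta$-eigenvector. So $D'$ has rank one over $C$ and $a'$ spans its kernel. Consequently
\[
s_1b=\lambda a'\qquad\text{for some }\lambda\in C\text{ with }\lambda\equiv\beta\pmod u.
\]
Choose a row vector $\ell$, nonzero modulo $u$, with $\ell D'=0$. It defines a linear form on $H^{\omega}(X;C)=\operatorname{coker}D'$, and it reduces to a left $\beta$-eigenvector of $B$. Put
\[
\gamma_i=\ell(e_ia')=\pm\,\ell\,\theta_i(D')\,a'\qquad(i=1,2).
\]
Left and right eigenvectors for a simple eigenvalue pair nontrivially, so $\gamma_2$ is a unit. Now apply $\theta$ to the identity $D'a'=0$ over $C$ and multiply by $\ell$. The chain rule gives
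\begin{equation}\label{eq:tangent}
\gamma_1+\frac{\theta f}{f}\,\gamma_2=0.
\end{equation}

We compute $\gamma_1/\gamma_2$ in a second way, from the ring structure. For $k\in\{4,5\}$ write $m_kb=\alpha_kc$. For $j\in\{4,5\}$, applying \eqref{eq:rp} to $b_0$ gives $x_2\,r^j_1c=x_1\,r^j_2c$. As $x_1,x_2$ are units, there is $\delta_j\in C$ with $\ell(r^j_ic)=x_i\delta_j$ for $i=1,2$. For a $2\times2$ matrix $M$ put $\Phi(M)=\sum\delta_jM_{jk}\alpha_k$. Applying \eqref{eq:es} to $b$ and evaluating $\ell$, we find
\[
\lambda^h\gamma_1=x_1\Phi(B^{h+1}),\qquad\lambda^h\gamma_2=-x_2\Phi(B^h)\qquad(h=0,1).
\]
Hence $\Phi(1)$ is a unit, $\Phi(B)=\lambda\Phi(1)$, and $\Phi(B^2)=\lambda^2\Phi(1)$. From $B^2=B-1$ we get $\lambda^2=\lambda-1$, so $\lambda$ is the constant $\beta$. Thus $\gamma_1/\gamma_2=-\beta x_1/x_2$. In $C$ we have $x_1=t^\kappa$ and $x_2=f^\kappa$, so \eqref{eq:tangent} becomes
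\[
\frac{\theta f}{f}=\beta\,\frac{t^\kappa}{f^\kappa}.
\]
Since $f$ has constant term $1$, integration gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
For $(i)$, we have $\kappa\in\Z$ and must show that $\kappa=\pm1$. For a prime $p$, the operator $\theta^p$ on $\F_p[[u]]$ is a continuous derivation which fixes $t$. Hence $\theta^p=\theta$ on $\F_p[[u]]$.

Suppose $\kappa=0$. Then $f=t^\beta+t^{\bar\beta}$ lies in $\Z[[u]]$ by \eqref{eq:integral}, so $\theta^3f\equiv\theta f$ modulo $2$. But the constant terms of these two series are $\beta^3+\bar\beta^3=-2$ and $\beta+\bar\beta=1$. So $\kappa\neq0$.

Put $\tau=t^\kappa$ and $F=f_\beta f_{\bar\beta}\in\Z[[u]]$. By Proposition \ref{prop:curve} we have $F^\kappa=\tau^2-\tau+1$, and therefore
\[
\theta F=\gamma F,\qquad\text{where }\gamma=\frac{2\tau^2-\tau}{\tau^2-\tau+1}\in\Z[[u]].
\]
Suppose that a prime $p$ divides $\kappa$, and reduce modulo $p$. Then $\theta\tau=0$, so $\theta\gamma=0$, and $\gamma F=\theta^pF=\gamma^pF$. As $F$ is a unit, $\gamma^p=\gamma$. So $\gamma$ equals its constant term $1$. This means $t^{2\kappa}=1$ in $\F_p[[u]]$, which is false for $\kappa\neq0$. Hence $\kappa=\pm1$.

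For $(ii)$ it remains to exclude $\kappa=0$. In that case $f_\beta=t^\beta$. The series $t^{i+j\beta}$ with $i,j\in\Z$ are eigenvectors of $\theta$ with distinct eigenvalues. So the map $\Q[G]\to K((u))$ given by $g_1\mapsto t$, $g_2\mapsto t^\beta$ is injective. For a finite complex, the twisted Betti numbers over a field containing $\Q[G]$ do not depend on that field. However, in degree $|b_4|$ the Betti number is $1$ over $K((u))$, where $D$ has rank one. It is $0$ over the fraction field of $O$, where $D$ is invertible. This is a contradiction.
\end{proof}

\section{Realization}\label{sec:real}

We now prove a converse. We first realize $\mathcal E$ by a complex $X_0$. A solution of $\Sigma$ then turns Lemma \ref{lem:complex} into a list of attaching maps for free cells over the loop group of $X_0$. As in \cite[Section 5]{Zoller}, each free cell adds one ordinary cell to the Borel construction.

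\begin{thm}\label{thm:realization}
If $\Sigma$ has a solution of exponent $1$ over $\Z[G]$, then $H(\Sigma)\cong H^*(X;\Z)$ for a finite CW-complex $X$ of dimension $\omega$ with $\pi_1(X)=G$.
\end{thm}

\begin{proof}
\emph{The base.} Take the wedge of the torus $BG$ and one sphere $S^{|v|}$ for each basis element $v\neq\chi_1,\chi_2$ of $V$. We regard such a $v$ as an element of even degree $|v|-1$ in the homotopy of the loop space. The top cell of the torus corresponds to $\chi_1\wedge\chi_2$. For every other basis element of $L$ we attach one cell. Its attaching map is obtained by replacing $v\wedge w$ with the Samelson product $\langle v,w\rangle$, replacing $\chi_j\wedge v$ with $g_jvg_j^{-1}-v$ for $j=1,2,3$, and taking the adjoint.

Call the result $X_0$. We have $\pi_1(X_0)=G$. The cellular differential vanishes, so $H^*(X_0;\Z)=\mathcal E$ additively. The adjoints of the elements above are Whitehead products, up to sign. Cells attached along Whitehead products give the dual cup products, as in a product of two spheres. Hence $V^*\otimes V^*\to L^*$ is the multiplication of $\mathcal E$, except possibly for a common sign in the relations \eqref{eq:es}. That sign compares the two kinds of terms in (L3), and we settle it at the end of the proof. Triple products vanish, because the odd cohomology injects into that of the wedge of the odd dimensional spheres, including the two circles.

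\emph{The ring of attaching maps.} Let $\G$ be a topological group of CW type with $B\G\simeq X_0$. Let $\mathcal R$ be the even degree part of the Pontryagin ring $\pi_*^s(\G_+)$. Its degree zero part is $\Z[G]$. For $i>0$ there are additive maps $\pi_i(\G)\to\pi_i^s(\G)\subset\pi_i^s(\G_+)$, which respect conjugation by $G$. They send Samelson products to graded commutators. The proof is the one for homology \cite[Chapter X]{Whitehead}, since the reduced diagonal of $S^i$ is nullhomotopic and so spherical classes are primitive.

Let $x$ be the given solution, and put $t_l=g_l$ and $u_i=g_i-1$ in $\mathcal R$. The cells (L1) and (L2) give (R1) and (R2). The cells (L3) give
\[
[\rho^j_i,\mu_k]=\sum_h(B_{ih})_{jk}\,(g_i\sigma_hg_i^{-1}-\sigma_h)=\sum_h(B_{ih})_{jk}[u_i,\sigma_h]\,g_i^{-1},
\]
which is (R3). Since $x$ is a solution of exponent $1$, the matrix $(x_iy^j_l)_{i,l}$ satisfies the linear equations in (L4). As $\Z[G]$ is a free abelian group, this matrix is a $\Z[G]$-linear combination of integer solutions of these equations. So the cells (L4) give (R4). By Lemma \ref{lem:complex} we obtain a complex $F_2\to F_1\to F_0$ over $\mathcal R$.

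\emph{The cells.} We build based $\G$-complexes $Y_0\subset Y_1\subset Y_2$, free away from the base point, where $Y_i$ has one new cell of dimension $|z|$ for each basis element $z$ of $F_i$. All these dimensions lie between $d_{12}-d_5$ and $d_{12}+d_{10}$. So all relevant homotopy groups are stable.

Put $Y_0=\bigvee_k\G_+\wedge S^{|b_k|}$. In the stable range its even homotopy groups are given by $F_0$. We obtain $Y_1$ by attaching a free cell along $dz$ for each basis element $z$ of $F_1$. In the stable range the odd homotopy groups of $(Y_1,Y_0)$ are given by $F_1$, and the boundary map is $d$. Since $d^2=0$, each $dc_j\in F_1$ lifts to $\pi_{|c_j|-1}(Y_1)$. Attaching free cells along such lifts gives $Y_2$.

Let $X=E\G\times_\G Y_2$. It contains $B\G\simeq X_0$ as a retract. Up to homotopy it arises from $X_0$ by attaching one cell for each basis element of $N$. So we may take $X$ to be a finite complex of dimension $\omega$ with fundamental group $G$.

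\emph{The cohomology ring.} All entries of $d$ lie in the augmentation ideal $I$ of $\mathcal R$. Hence the cellular differential vanishes and $H^*(X,X_0;\Z)=N$ additively. Products of elements of $N$ vanish for degree reasons. It remains to find the action of $V^*$ on $N$.

Let $\operatorname{lin}\colon I\to H_{\mathrm{odd}}(X_0;\Z)=V$ be the Hurewicz map followed by the homology suspension. It vanishes on $I^2$, sends $g_i-1$ to $\chi_i$, and sends each spherical generator $v$ to $v$. Consider a based free $\G$-complex with two cells $y,z$ and attaching class $\alpha\in I$. In the bar construction which computes the homology of its Borel construction, the upper cell is represented by $z\pm[\alpha]y$, and $[\alpha]$ represents $\operatorname{lin}(\alpha)$. So on the dual classes
\[
v\cdot y=\pm\langle v,\operatorname{lin}(\alpha)\rangle\,z\qquad(v\in V^*),
\]
with a sign depending only on the parity of $|y|$.

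Applied to the two-cell subquotients of $Y_1$ and of $Y_2/Y_0$, this determines the action of $V^*$ on $N_0$ and on $N_1$. The action on $N_2$ is zero, since $N_2$ comes from $Y_2/Y_1$, which has only even cells. Now $x(1)=o$, and $\operatorname{lin}(fv)=f(1)v$ for $f\in\Z[G]$. So $\operatorname{lin}$ takes the matrices of our complex to those of the linear complex. After changing the signs of the bases of $N_1$ and $N_2$ if necessary, $V^*$ therefore acts by \eqref{eq:transpose}.

Finally, this action satisfies \eqref{eq:es}, and $e_2s_0$ acts nontrivially. So \eqref{eq:es} holds in $H^*(X_0;\Z)$ with the stated sign. Thus $H^*(X;\Z)\cong\mathcal E\oplus N=H(\Sigma)$.
\end{proof}

\section{Diophantine equations}\label{sec:dio}

We write $\mathcal Z$ for the ring of fractions $f/q$ with $f,q\in\Z[t]$ and $q(1)=1$. As before, $u=t-1$.

\subsection{Reduction to quadrics}

A solution of a system has prescribed constant terms. We therefore store the unknowns of an equation in the higher order terms.

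\begin{lem}\label{lem:quadrics}
From a finite set $\mathcal S\subset\Z[\tau,z_1,\ldots,z_m]$ one can compute a system $\Sigma$ with the following properties.
\begin{enumerate}[(i)]
\item If $\mathcal S$ has a common zero over $\mathcal Z$ with $\tau=t$, then $\Sigma$ has a solution of exponent $1$ over $\Z[G]$.
\item If $\Sigma$ has a solution of exponent $\kappa=\pm1$ over $\Z[[u_1,u_2]]$, then $\mathcal S$ has a common zero over $\Z[[u]]$ with $\tau=t^\kappa$.
\item If $\Sigma$ has a solution of exponent $\kappa\in\Z\setminus\{0\}$ over $\Q[G]_\m$, then $\mathcal S$ has a common zero over $\Q[t]_{(t-1)}$ with $\tau=t^\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
For $F\in\mathcal S$ put
\[
\tilde F=Z_0^{1+\deg F}\,F(1+Z_0,\,Z_1/Z_0,\ldots,Z_m/Z_0).
\]
This is a polynomial in $Z_0,\ldots,Z_m$ without constant term. Choose $\Delta\geq1$ bounding the degrees of the $\tilde F$. Besides $x_0,\ldots,x_3$, take one coordinate $x_M$ for each monomial $M$ in the $Z_i$ with $1\leq\deg M\leq\Delta$, and put $o_M=0$. The forms of $\Sigma$ are
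\[
x_0x_3-x_1x_2,\qquad x_0(x_{Z_0}-x_1+x_0),\qquad x_0x_{MM'}-x_Mx_{M'}\quad(\deg MM'\leq\Delta),
\]
and $x_0\sum_M\lambda_Mx_M$ for each $\tilde F=\sum_M\lambda_MM$.

For $(i)$, put $Z_0=t-1$ and $Z_i=(t-1)z_i$, and substitute $t=g_1$. Multiply the point with coordinates $1,g_1,g_2,g_3$ and $M(Z)$ by a common denominator $q(g_1)$ with $q(1)=1$. This is the required solution.

For $(ii)$ and $(iii)$, normalize $x_0=1$ and substitute $g_1=t$, $g_2=1$. The elements $Z_i=x_{Z_i}$ form a common zero of the $\tilde F$. They vanish at $t=1$, and $Z_0=t^\kappa-1$. In both cases $Z_0$ is a unit multiple of $t-1$ in the ring under consideration. So the $z_i=Z_i/Z_0$ lie in that ring and form a zero of $\mathcal S$.
\end{proof}

\subsection{An elliptic curve}

In the rational case we must recognize the integers without knowing $\kappa$. We use the curve $E\colon y^2=x^3+\tau^2-1$. In the coordinates $w=x/y$, $v=1/y$ around the neutral element, its equation is
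\begin{equation}\label{eq:E}
v=w^3+(\tau^2-1)v^3.
\end{equation}
We need the following theorem of Shioda \cite{Shioda} (see also \cite{Heijne}): for every $k\geq1$, the group of $\C(t)$-points of $y^2=x^3+t^k+1$ is finitely generated of rank at most $68$.

\begin{lem}\label{lem:elliptic}
\begin{enumerate}[(i)]
\item Every integer is the value $w(1)$ of a solution of \eqref{eq:E} over $\mathcal Z$ with $\tau=t$.
\item There is an integer $\nu\geq1$ such that $\nu\,w(1)\in\Z$ for every nonzero integer $\kappa$ and every solution of \eqref{eq:E} over $\Q[t]_{(t-1)}$ with $\tau=t^\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\epsilon=\tau^2-1$. The inverse of $(w,v)$ is $(-w,-v)$. The chord, or tangent, through $(w_1,v_1)$ and $(w_2,v_2)$ is $v=\lambda w+\alpha$, where
\[
\lambda=\frac{w_1^2+w_1w_2+w_2^2}{1-\epsilon(v_1^2+v_1v_2+v_2^2)},\qquad\alpha=v_1-\lambda w_1.
\]
So the sum of the two points is $(w,\lambda w-\alpha)$ with
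\[
w=w_1+w_2+\frac{3\epsilon\lambda^2\alpha}{1+\epsilon\lambda^3}.
\]
Both denominators equal $1$ at $t=1$. Hence the solutions over $\mathcal Z$ form a group on which $w(1)$ is additive. The solution $w=v=1/t$ has $w(1)=1$. This proves $(i)$.

For $(ii)$, regard the fields $K_k=\C(\tau^{1/k})$ as subfields of $\C((\tau-1))$, using the roots with value $1$ at $\tau=1$. As $\epsilon$ has a simple zero there, no point of $E$ over $\C((\tau-1))$ reduces to the cusp $x=y=0$. So $w$ and $v$ are regular for every point, and $w(1)$ is a homomorphism to $\C$. Its kernel is the group of points of a formal group in residue characteristic zero, which is torsion free \cite[Chapters IV and VII]{Silverman}. Hence every $E(K_k)$ is torsion free.

After rescaling the variables by complex constants, Shioda's theorem applies to $E$ over $K_k$. Choose $k_0$ for which the rank of $E(K_{k_0})$ is maximal, and let $k$ be a multiple of $k_0$. Every point of $E(K_k)$ has a nonzero multiple in $E(K_{k_0})$. So it differs from each of its Galois conjugates over $K_{k_0}$ by a torsion point, and is therefore fixed. Thus $\bigcup_kE(K_k)=E(K_{k_0})$ is finitely generated. The rational numbers in its image under $w(1)$ form a finitely generated group, which lies in $\frac1\nu\Z$ for some $\nu$. A solution as in $(ii)$ is a point of $E(K_{|\kappa|})$, so this $\nu$ works.
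\end{proof}

\subsection{The main theorem}

Fix $\nu$ as in Lemma \ref{lem:elliptic}. Given $P\in\Z[z_1,\ldots,z_m]$, let $\mathcal S_P$ consist of the following equations in $\tau$ and the unknowns $z_i,w_i,v_i,y_i$ for $1\leq i\leq m$:
\[
P(z_1,\ldots,z_m)=0,\qquad v_i=w_i^3+(\tau^2-1)v_i^3,\qquad\prod_{r=0}^{\nu-1}(z_i-\nu w_i-r)=(\tau-1)y_i.
\]
Let $\Sigma_P$ be the system provided by Lemma \ref{lem:quadrics}, and put $H_P=H(\Sigma_P)$. Since $\nu$ is an absolute constant, $H_P$ is a computable function of $P$.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $P$ has a zero in $\Z^m$.
\item $H_P\cong H^*(X;\Z)$ for a finite CW-complex $X$ with $\pi_1(X)=\Z^2$.
\item $H_P\cong H^*(X;\Z)$ for some topological space $X$.
\item $H_P\otimes\Q\cong H^*(X;\Q)$ for some finite CW-complex $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $z$ be an integer zero of $P$, and write $z_i=\nu n_i+r_i$ with $0\leq r_i<\nu$. By Lemma \ref{lem:elliptic}$(i)$ there are solutions $(w_i,v_i)$ of \eqref{eq:E} over $\mathcal Z$ with $\tau=t$ and $w_i(1)=n_i$. The product in the last equation of $\mathcal S_P$ then vanishes at $t=1$, so it is divisible by $t-1$ in $\mathcal Z$. Hence $\mathcal S_P$ has a zero over $\mathcal Z$. Lemma \ref{lem:quadrics}$(i)$ and Theorem \ref{thm:realization} give $(ii)$. Clearly $(ii)$ implies $(iii)$ and $(iv)$.

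Assume $(iii)$. By Theorem \ref{thm:necessary}$(i)$ and Lemma \ref{lem:quadrics}$(ii)$, the polynomial $P$ has a zero over $\Z[[u]]$. Its constant term is an integer zero.

Assume $(iv)$. By Theorem \ref{thm:necessary}$(ii)$ and Lemma \ref{lem:quadrics}$(iii)$, the equations $\mathcal S_P$ have a solution over $\Q[t]_{(t-1)}$ with $\tau=t^\kappa$ and $\kappa\neq0$. Evaluate at $t=1$. Each $z_i(1)-\nu w_i(1)$ is an integer by the last equation, and $\nu w_i(1)$ is an integer by Lemma \ref{lem:elliptic}$(ii)$. So $z(1)$ is an integer zero of $P$.
\end{proof}

\begin{rem}
The elliptic curve is needed only for $(iv)$. With $\mathcal S=\{P\}$ in place of $\mathcal S_P$, the same proof gives the equivalence of $(i)$, $(ii)$ and $(iii)$. So the integral statement uses neither Shioda's theorem nor the constant $\nu$, which we have not computed.
\end{rem}

\section{Applications}\label{sec:appl}

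No algorithm decides whether an integer polynomial has an integer zero \cite{Mat}. So Theorem \ref{thm:main} proves parts $(a)$ and $(b)$ of the corollary in the introduction. The next two results prove parts $(c)$ and $(d)$.

\subsection{Equivariant cohomology algebras}

\begin{cor}
Let $T$ be a compact torus and $R=H^*(BT;\Q)$. The $R$-algebra $A_P=R\otimes_\Z H_P$ is isomorphic to $H_T^*(X;\Q)$ for a finite $T$-CW-complex $X$ if and only if $P$ has an integer zero.
\end{cor}

\begin{proof}
If $P$ has an integer zero, let $T$ act trivially on the complex of Theorem \ref{thm:main}$(ii)$. Conversely, suppose $H_T^*(X;\Q)\cong A_P$. This module is free over $R$, so the Eilenberg--Moore spectral sequence of the Borel fibration gives isomorphisms of algebras
\[
H^*(X;\Q)\cong H_T^*(X;\Q)\otimes_R\Q\cong H_P\otimes\Q.
\]
A finite $T$-CW-complex has the homotopy type of a finite CW-complex. So condition $(iv)$ of Theorem \ref{thm:main} holds.
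\end{proof}

\begin{rem}
Borel localization imposes no restriction on $A_P$. In the notation of \cite[Theorem 6.1]{Zoller}, take $V_0=R^2$, $V_1=0$, $A_0=A_P$, $A_1=H_P\otimes\Q$, and $f_{01}=\mathrm{id}$. All conditions of that theorem hold for every $P$, apart from the vanishing in degree $1$.
\end{rem}

\subsection{Closed manifolds}

In the simply connected case, the theorem of Sullivan and Barge \cite{Sullivan,Barge} describes the rational cohomology algebras of closed manifolds. In dimensions at least $5$ which are not divisible by $4$, Poincar\'e duality is the only condition. The situation changes once the first Betti number is $2$.

Fix an integer $q\geq3\omega$. Let $\widehat H_P=H_P\oplus\Hom(H_P,\Z)$ be the trivial square zero extension of $H_P$ by its dual module, with $\Hom(H_P^i,\Z)$ placed in degree $q-i$. This is a Poincar\'e duality algebra of dimension $q$.

\begin{cor}
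The following are equivalent:
\begin{enumerate}[(i)]
\item $P$ has an integer zero.
\item $\widehat H_P\cong H^*(M;\Z)$ for a closed smooth manifold $M$.
\item $\widehat H_P\otimes\Q\cong H^*(M;\Q)$ for a closed smooth manifold $M$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $(i)$. By Theorem \ref{thm:realization} and the proof of Theorem \ref{thm:main}, the ring $H_P$ is realized by a finite complex of dimension $\omega$, which we may take to be simplicial. Embed it in $\mathbb R^{q+1}$, and let $M$ be the boundary of a smooth regular neighbourhood. By Lefschetz duality, the restriction $H_P\to H^*(M;\Z)$ is an isomorphism in degrees below $q-\omega$. Poincar\'e duality identifies the remaining part with the dual module of $H_P$. Products within this part vanish because $2(q-\omega)>q$. This gives $(ii)$, which implies $(iii)$.

A manifold as in $(iii)$ is a finite complex of type $\Sigma_P$ over $\Q$. So Theorem \ref{thm:necessary}$(ii)$ applies, and the last paragraph of the proof of Theorem \ref{thm:main} gives $(i)$.
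\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, On the non-existence of elements of Hopf invariant one, \emph{Ann. of Math.} 72 (1960), 20--104.

\bibitem{AP} C. Allday and V. Puppe, \emph{Cohomological Methods in Transformation Groups}, Cambridge University Press, 1993.

\bibitem{AG} K.~K.~S. Andersen and J. Grodal, The Steenrod problem of realizing polynomial cohomology rings, \emph{J. Topol.} 1 (2008), 747--760.

\bibitem{Anick} D.~J. Anick, Diophantine equations, Hilbert series, and undecidable spaces, \emph{Ann. of Math.} 122 (1985), 87--112.

\bibitem{Barge} J. Barge, Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 9 (1976), 469--501.

\bibitem{CKMVW} M. \v{C}adek, M. Kr\v{c}\'al, J. Matou\v{s}ek, L. Vok\v{r}\'{\i}nek and U. Wagner, Extendability of continuous maps is undecidable, \emph{Discrete Comput. Geom.} 51 (2014), 24--66.

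\bibitem{Crainic} M. Crainic, On the perturbation lemma, and deformations, arXiv:math/0403266.

\bibitem{Denef} J. Denef, The Diophantine problem for polynomial rings and fields of rational functions, \emph{Trans. Amer. Math. Soc.} 242 (1978), 391--399.

\bibitem{DPS} A. Dimca, S. Papadima and A. Suciu, Topology and geometry of cohomology jump loci, \emph{Duke Math. J.} 148 (2009), 405--457.

\bibitem{GL} M. Green and R. Lazarsfeld, Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville, \emph{Invent. Math.} 90 (1987), 389--407.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Heijne} B. Heijne, The maximal rank of elliptic Delsarte surfaces, \emph{Math. Comp.} 81 (2012), 1111--1130.

\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, American Mathematical Society, 2005.

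\bibitem{Quillen} D. Quillen, Rational homotopy theory, \emph{Ann. of Math.} 90 (1969), 205--295.

\bibitem{Shioda} T. Shioda, Some remarks on elliptic curves over function fields, \emph{Ast\'erisque} 209 (1992), 99--114.

\bibitem{Silverman} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves}, second edition, Springer, 2009.

\bibitem{Steenrod} N.~E. Steenrod, The cohomology algebra of a space, \emph{Enseign. Math.} 7 (1961), 153--178.

\bibitem{Sullivan} D. Sullivan, Infinitesimal computations in topology, \emph{Publ. Math. IH\'ES} 47 (1977), 269--331.

\bibitem{Whitehead} G.~W. Whitehead, \emph{Elements of Homotopy Theory}, Springer, 1978.

\bibitem{Zoller} L. Zoller, Torus equivariant algebraic models and compact realization, arXiv:2106.00363.

\end{thebibliography}

\end{document}
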